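# Supersaturation for a diagonal equation paired with a linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow, Prendiville and Vazquez showed that, under either of two non-degeneracy hypotheses, a dense subset of $[N]$ contains $\gg N^{s-k-1}$ solutions to a diagonal equation of degree $k$ paired with a linear equation. We remove both hypotheses without adding variables: when the coefficients sum to zero, Jensen's inequality is the only obstruction. For $k\ge10$ we show that the implied constant is quasi-polynomial in the density, which is in general the best possible shape. We also prove that $O(k)$ variables, rather than about $k^2$, suffice for density regularity and for supersaturation in colourings.

## 1. Introduction

By Roth's theorem [Rot] and Varnavides's averaging argument [Var], a dense subset of $[N]=\{1,\dots,N\}$ contains a positive proportion of all three-term progressions in $[N]$. Counting statements of this kind are known as supersaturation. For non-linear equations they do not follow by averaging.

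Keil [Kei] and Henriot [Hen1] used density increments to solve the pair $\sum a_ix_i^2=\sum a_ix_i=0$ in dense sets. Henriot reached density $(\log N)^{-c}$ and later treated other translation-invariant systems [Hen2], but without the expected count. Browning and Prendiville [BP] handled a single equation by transference. Chow, Lindqvist and Prendiville [CLP] used smooth numbers to prove partition regularity in $(1+o(1))k\log k$ variables. Recently, Chow, Prendiville and Vazquez [CPV] used arithmetic regularity to prove supersaturation for a system of mixed degree. We strengthen their theorem in three ways.

### 1.1. A criterion for supersaturation

Let $k\ge2$ and $\mathbf a,\mathbf b\in\mathbb Z_{\ne0}^s$. Let $\mathcal V$ be the variety
$$a_1x_1^k+\dots+a_sx_s^k=b_1x_1+\dots+b_sx_s=0,$$
and put $T(\mathcal A)=\#(\mathcal A^s\cap\mathcal V)$. As in [CPV], let $s_0(k)=7,11,17,25,35$ for $k=2,\dots,6$. For $k\ge7$ let $s_0(k)=k(k-1)+2m\pm1$, where $m=\lfloor\sqrt{2k+2}\rfloor$ and the sign is negative exactly when $2k+2\le m^2+m$.

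Call $(\mathbf a,\mathbf b)$ *admissible* if

1. $a_1+\dots+a_s=b_1+\dots+b_s=0$, and
2. either $\mathbf a,\mathbf b$ are not proportional, or $\mathbf a$ has at least two entries of each sign.

**Theorem 1.1.** *Let $s\ge s_0(k)$. If $(\mathbf a,\mathbf b)$ is admissible, then every $\mathcal A\subseteq[N]$ with $\#\mathcal A\ge\delta N>0$ satisfies $T(\mathcal A)\gg_{\mathcal V,\delta}N^{s-k-1}$. Otherwise, some infinite arithmetic progression contains no solution off the diagonal.*

In [CPV, Theorem 1.1] it is further assumed either that the ratios $a_i/b_i$ are all distinct, or that $\mathbf a=\mathbf b$ and the system $\sum a_ix_i^j=0$ $(1\le j\le k)$ has non-singular points everywhere locally. This excludes, for instance, every non-proportional pair $\mathbf a,\mathbf b\in\{\pm1\}^s$.

The dependence on $\delta$ in [CPV] comes from a regularity lemma. We obtain the following instead.

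**Theorem 1.2.** *There is an absolute constant $B$ with the following property. Let $(\mathbf a,\mathbf b)$ be admissible, with $s\ge\max\{s_0(k),4k+58\}$. Then every $\mathcal A\subseteq[N]$ with $\#\mathcal A\ge\delta N>0$ satisfies*
$$T(\mathcal A)\ge\exp\big(-O_{\mathcal V}(\log^B(2/\delta))\big)N^{s-k-1}.$$
*If $\mathcal A$ contains no solution with distinct coordinates, then $\#\mathcal A\ll N\exp(-c(\log N)^{1/B})$, where $c=c(\mathcal V)>0$.*

For $k\ge10$ the condition on $s$ is just $s\ge s_0(k)$. In general $B$ cannot be smaller than $2$; see Remark 7.3.

**Theorem 1.3.** *There is an absolute constant $C_0$ such that, if $(\mathbf a,\mathbf b)$ is admissible and $s\ge C_0k$, then:*

1. *any $\mathcal A\subseteq[N]$ containing no solution with distinct coordinates has size $O(N(\log N)^{-c})$, where $c=c(\mathcal V)>0$;*
2. *any $r$-colouring of $[N]$ has at least $\exp(-O_{\mathcal V}(\log^B(2r)))N^{s-k-1}$ monochromatic solutions.*

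**Remark.** One would like the conclusion of Theorem 1.2 whenever $s\ge C_0k$, and we do not prove this. By Proposition 5.1, all that is missing is the conjectured mean value estimate for $\sum_{x\le N}e(\alpha x^k+\beta x)$ at a moment of order $k$. Also, for $k\le9$ and $s<4k+58$, our constant in Theorem 1.1 is not explicit.

### 1.2. A Chang-type lemma

Let $\Theta$ be a list of characters $G\to\mathbb T$ of a finite abelian group. Call a character $\xi$ *$(\Theta,R)$-slow* if $\|\xi(t)\|\le R\|\Theta(t)\|$ for all $t\in G$.

**Lemma 1.4.** *Let $\Theta$ have length $d\ge1$, let $R\ge1$, and let $0<\lambda\le1/2$. Let $\xi_1,\dots,\xi_{2n}$ be independent, identically distributed characters, and put $\Lambda=n\log(2/\lambda)$. Suppose that*
$$\xi_1+\dots+\xi_n-\xi_{n+1}-\dots-\xi_{2n}$$
*is $(\Theta,R)$-slow with probability at least $\lambda^{2n}$. Then $\xi_1-\xi_2$ is $(\Theta',R')$-slow with probability $\gg\lambda^4$, where $\Theta'$ consists of $\Theta$ and $O(\Lambda^5)$ further characters, and $R'\le R(2d)^{O(\Lambda^2)}$.*

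The lemmas of Chang [Cha] and Bloom [Blo] require a number of new characters that is polynomial in $1/\lambda$. Since our hypothesis concerns only the frequencies, it can be verified for the sparse measures that arise here.

### 1.3. Methods and organisation

In §2 we prove Lemma 1.4 by the sifting argument of Kelley and Meka [KM], following the treatment of Bloom and Sisask [BS]. In §3 we estimate exponential sums uniformly over progressions. In §4 we adapt the 'factors and fibres' method of Chow and Dietmann [CD] to include a linear term.

In §5 we pass to a polynomial Bohr weight on which $\mathcal A$ admits no density increment. In §6, Lemma 1.4 then yields a large values estimate *independent of $\delta$*. This lets us count solutions using wide and narrow weights, in the manner of Bourgain [Bou].

The theorems are proved in §7. The proof of Theorem 1.1 is a limiting argument in the spirit of [Tao], in which dilation replaces translation at the local places. From the earlier sections it needs only Lemma 3.1.

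### Notation

For $t\in\mathbb T^d$, let $\|t\|$ be the largest distance of a coordinate from $0$. For $m\in\mathbb Z^d$, let $|m|$ be the $\ell^1$ norm. We write $\tilde g(\alpha,\beta)=\sum_xg(x)e(\alpha x^k+\beta x)$. Implied constants may depend on $\mathcal V$, except in Lemma 1.4 and §2, where they are absolute.

## 2. Proof of the Chang-type lemma

A Bohr set $B$ of rank $d$ is *regular* if its dilates satisfy $\big||B_{1+t}|/|B|-1\big|\le12d|t|$ for $|t|\le1/(12d)$. Every Bohr set has a regular dilate by a factor in $[1/2,1]$. We use the following case of [SS, Theorem 5.4].

**Lemma 2.1** (Almost-periodicity). *Let $B$ be regular of rank $d$, and let $\Lambda\ge1$. Let $A_1,A_2,S\subseteq G$ be non-empty, with $|A_2+B|\le e^\Lambda|A_2|$ and $|A_1|\le|S|\le e^\Lambda|A_1|$. By adding $O(\Lambda^4)$ characters to $B$ and dividing its radius by at most $d^2e^{O(\Lambda)}$, one obtains a regular Bohr set $B'$ such that*
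$$|\mathbb P(x_1-x_2+t\in S)-\mathbb P(x_1-x_2\in S)|\le1/10\qquad(t\in B'),$$
*where the $x_i\in A_i$ are uniform and independent.*

*Proof of Lemma 1.4.* Put $\phi(t)=\mathbb E\,e(\xi_1(t))$. Let $B$ be a regular Bohr set with characters $\Theta$ and radius between $1/(20R)$ and $1/(10R)$. Every slow $\xi$ has $|\mathbb E_{t\in B}e(\xi(t))|^2\ge1/2$, so
$$\mathbb E_{t,t'\in B}|\phi(t-t')|^{2n}\ge\lambda^{2n}/2.$$
Hence, for some unimodular $c$, the set $D=\{\operatorname{Re}(c\phi)\ge\lambda/4\}$ has density at least $\lambda^{2n}/12$ on a translate of $B$.

Let $C$ be large. Suppose that we can double this density by passing to a translate of a regular Bohr set with at most $C\Lambda^4$ new characters, and with radius smaller by a factor of at most $(2d)^{C\Lambda}$. Then we do so, and repeat. After $O(\Lambda)$ steps we stop, at a Bohr set $B$ with characters $\Theta'$ and rank $d'$. Let $D'$ be the part of $D$ in the final translate, and let $\alpha\ge e^{-O(\Lambda)}$ be its density.

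Take regular dilates $B\supseteq B_1\supseteq B_2\supseteq B_3$, with successive ratios of radii between $100d'$ and $200d'$. Let $\nu$ be the law of $t_1+t_2-t_1'-t_2'$, where $t_i,t_i'\in B_i$ are uniform and independent. Put
$$r(t)=\frac{|D'\cap(D'+t)|}{\alpha^2|B|}.$$

We claim that $\|r\|_{L^2(\nu)}\le25$. If not, then some translate $B_2'$ of $B_2$ has
$$V^2:=\mathbb E_{t_1\in B_1,t_2\in B_2'}r(t_1-t_2)^2>625.$$
Let $S=\{t\in B_1-B_2':r(t)\ge V/10\}$, so that $|S|\le2|B_1|$. For $\mathbf z\in G^2$, let $A_1$ and $A_2$ be the intersections of $(D'+z_1)\cap(D'+z_2)$ with $B_1$ and $B_2'$.

A pair $(t_1,t_2)$ lies in $A_1\times A_2$ for exactly $(\alpha^2|B|r(t_1-t_2))^2$ values of $\mathbf z$. Therefore
$$\sum_{\mathbf z}|A_1||A_2|=\alpha^4V^2|B|^2|B_1||B_2|,$$
and pairs with difference outside $S$ supply at most $1/100$ of this sum. At most $4|B|^2$ summands are non-zero. So, for some $\mathbf z$,
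$$|A_1||A_2|\ge\alpha^4|B_1||B_2|,\qquad\mathbb P(x_1-x_2\in S)\ge9/10.$$
If $|A_1|>|S|$, then we keep only the $|S|$ elements $x_1$ for which this event is likeliest.

Lemma 2.1, applied with $B_3$, now gives a Bohr set $B'$ on a translate of which $r$ has mean at least $0.08V>2$. Then $D'$ has density exceeding $2\alpha$ on a translate of $B'$. This contradicts the stopping rule and proves the claim.

As $|B+B_1+B_2|\le2|B|$, averaging over shifts by $t_1+t_2$ and applying Cauchy–Schwarz gives
$$|\mathbb E_{x\in D'}e(\xi(x))|^2\le2\,\mathbb E_{t\sim\nu}r(t)e(\xi(t)).$$
Taking the expectation over $\xi=\xi_1$ yields $(\lambda/4)^2\le50\|\phi\|_{L^2(\nu)}$. On the other hand,
$$\|\phi\|_{L^2(\nu)}^2\le\mathbb E\,\big|\mathbb E_{t\in B_1}e((\xi_1-\xi_2)(t))\big|.$$
Thus, with probability $\gg\lambda^4$, the character $\xi=\xi_1-\xi_2$ has $|\mathbb E_{B_1}e(\xi)|\gg\lambda^4$. For such $\xi$, regularity gives
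$$\lambda^4\|\xi(t)\|\ll\frac{|B_1\triangle(B_1+t)|}{|B_1|}\ll\frac{d'\|\Theta'(t)\|}{\operatorname{radius}(B_1)}.\qquad\blacksquare$$

## 3. Exponential sums over progressions

Put $\kappa=1/(100k^2)$. We use two consequences of [Woo, Theorems 1.5 and 1.6] for the sum $U=\sum_{y\le L}e(\alpha_1y+\dots+\alpha_ny^n)$.

- **(W1)** If $2\le j\le n$ and $\alpha_j$ is a reduced fraction with denominator $r$, then $U\ll_{n,\epsilon}L^{1+\epsilon}(r^{-1}+L^{-1}+rL^{-j})^{1/(2n^2)}$.
- **(W2)** If $n=k$, if $L$ is large and if $|U|\ge L^{1-2\kappa}$, then some $r\le L^{1/(40k)}$ satisfies $\|r\alpha_j\|\le L^{1/(40k)-j}$ for all $j$.

Let $P\subseteq[N]$ be a progression of length $L$ and common difference $q$, with $\operatorname{diam}P\le(\min P)/(100k)$. Choose a base point $u\in P$, and parametrise $P$ by $x=u+qy$. We regard functions on $P$ as functions of $y$. Write
$$x^k=u^k+ku^{k-1}qy+D\psi(y),\qquad\psi(y)=\psi_2y^2+\dots+\psi_ky^k,$$
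where the $\psi_j$ are positive integers with no common factor. Put $Z=\psi_2L^2$. Then $D\mid q^k$, and on $P$ we have $|\psi|\le2Z$ and $\psi'\ll Z/L$.

On a subprogression with common difference $q_1q$ and parameters $L',Z'$, the polynomial $\psi$ equals $D_1$ times the new one plus a linear polynomial. Comparing coefficients gives
$$q_1^2\mid D_1\mid q_1^k,\qquad D_1Z'\asymp Z(q_1L'/L)^2.\tag{3.1}$$

A *phase* is a function $\alpha x^k+\beta x+\gamma\bmod1$ with real coefficients, and it is *linear* if $\alpha=0$. Up to an additive constant, the phases on $P$ are the functions $\xi(y)=\alpha\psi(y)+\beta y$. We call $\xi=(\alpha,\beta)\in\mathbb T^2$ the *frequency*. Put
$$\nu(\xi)=|\mathbb E_ye(\xi(y))|,\qquad\square=[-1/Z,1/Z]\times[-1/L,1/L],$$
and define the *height*
$$\operatorname{ht}(\xi)=\min_{r\in\mathbb N}\big(r+Z\|r\alpha\|+L\|r\beta\|\big).$$
The least minimising $r$ is the *denominator* of $\xi$. Note that $\operatorname{ht}(\xi\pm\xi')\le\operatorname{ht}(\xi)\operatorname{ht}(\xi')$.

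**Lemma 3.1.** *Let $N$ be large, let $L\ge N^{1-\kappa}$, and let $N^{-\kappa}\le\lambda\le1$. The frequencies with $\nu(\xi)\ge\lambda$*

1. *have height $O(\lambda^{-k})$;*
2. *have $O(\lambda^{-3})$ different denominators;*
3. *are covered by $O(\lambda^{-k-5})$ translates of $\frac12\square$.*

*The same holds for $y\in[N]$, with $\psi(y)=y^k$, $Z=N^k$ and $L=N$.*

*Proof.* Put $Y=L^{1/(40k)}$. Up to constants, the conclusion of (W2) is unaffected by shifting $y$ by $O(L)$. So some $r\le Y$ has $\|r\beta\|\ll Y/L$ and $\|r\alpha\psi_j\|\ll YL^{-j}$.

Write $r\alpha\psi_k=n+\vartheta$, with $n\in\mathbb Z$ and $\vartheta\ll YL^{-k}$. As $\psi_j/\psi_k\ll N^{k-2}$, we have $\|n\psi_j/\psi_k\|\le1/N<1/\psi_k$ for each $j\ge2$. Since $\psi$ is primitive, this forces $\psi_k\mid n$. The case $j=2$ now gives $\|r\alpha\|\ll Y/Z$, so $\operatorname{ht}(\xi)\ll Y$.

Now let $r$ be the denominator of $\xi$. Splitting into classes modulo $r$ expresses $\mathbb E\,e(\xi)$ as a normalised complete sum times a normalised integral, with error $O(Y/L)$. The first factor is $O(r^{-1/k})$, by Hua's estimate in the form given in [Ste]. The second is $O((\operatorname{ht}(\xi)/r)^{-1/k})$, by [Vau, Theorem 7.3]. This proves (1).

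By the estimates of Weil and Hua, the first factor is also at most
$$w(r)=\prod_{p^n\|r}C\min\{p^{-1/2},p^{-n/k}\}.$$
As $\sum_rw(r)^3<\infty$, we obtain (2).

By (1) and (2), the coordinate $\alpha$ lies in one of $O(\lambda^{-k-3})$ intervals of length $1/Z$. On such an interval, with centre $\alpha_0$, expand $e((\alpha-\alpha_0)\psi)$ as a power series and apply the large sieve in $\beta$. This confines $\beta$ to $O(\lambda^{-2})$ intervals of length $1/L$, proving (3). The final assertion is proved in the same way. ∎

## 4. An auxiliary mean value

This section follows the strategy of [CD], including the adaptive choice of factor and the type of induction hypothesis. Its notation is local.

**Proposition 4.1.** *There is an absolute constant $C$ with the following property. For each $\epsilon>0$ there exists $\eta=\eta(k,\epsilon)>0$ such that, if $|g|\le1$ and $g$ is supported on the $N^\eta$-smooth numbers in $[N]$, then*
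$$\int_{\mathbb T^2}|\tilde g|^t\ll_{\epsilon,t}N^{t-k-1+\epsilon}\qquad(t\ge2Ck+1).$$

We first count large values on a fibre.

**Lemma 4.2.** *Let $Y$ be large, let $1\le r\le k/100$, and let $m\le Y^{r/k}$. Suppose $Y^{-10^{-7}/r^2}\le\mu\le Y^{-\kappa/3}$. If $|c(x)|\le1$, then there are $O(\mu^{-22})$ pairs $(a\bmod m^k,\,b\bmod m)$ with*
$$\Big|\sum_{x\le Y,\ (x,m)=1}c(x)e(ax^k/m^k+bx/m)\Big|\ge\mu Y.$$

*Proof.* We claim that if $q\mid m^k$ and $(a,q)=1$, then
$$\sum_{x\le Y,\ (x,m)=1}e(ax^k/q+\beta x)\ll Y^{1+o(1)}\big(q^{-1/3}+Y^{-10^{-6}/r^2}\big).\tag{4.1}$$

Suppose $q\le Y^{1/2}$. The corresponding complete sum over units modulo $p^n$ is $O(p^{1/2})$ for $n=1$, by Weil's bound. For $n\ge2$ it is $O(p^{\lceil n/2\rceil})$, since $kax^{k-1}+b\equiv0\bmod p^{\lfloor n/2\rfloor}$ has $O(1)$ unit solutions. So the complete sums modulo $q$ are $O(q^{2/3+o(1)})$. Möbius inversion over the other primes dividing $m$, followed by completion, gives (4.1).

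Suppose instead that $q>Y^{1/2}$. Put $q_1=m^{\lfloor k/(100r)\rfloor}\le Y^{1/100}$, and write $x=u+q_1y$ with $(u,m)=1$. Modulo $1$, the phase has degree at most $200r$ in $y$. For $j\ge2$, its $j$th coefficient has denominator $\asymp q/(q,q_1^j)$. This quantity starts above $Y^{0.48}$ and falls to $1$ by factors of at most $Y^{0.01}$. It therefore lies in $[Y^{0.4},Y^{0.41}]$ for some $j$, and (W1) gives (4.1).

By Parseval, each $a$ occurs in $O(\mu^{-2})$ of the pairs. From the $a$ that occur, greedily select a proportion $\gg\mu^{18}$ such that all differences $(a-a')/m^k$ have denominator exceeding $\mu^{-9}$. If $n$ values are selected, then Cauchy–Schwarz and (4.1) give
$$(n\mu Y)^2\le Y(nY+n^2\mu^2Y/2).$$
Hence $n\le2\mu^{-2}$. ∎

*Proof of Proposition 4.1.* Let $N$ be large, and put $R=N^\eta$. Let $\mathcal N(Y,\lambda)$ be the supremum of
$$Y^{k+1}\operatorname{meas}\{|\tilde g|\ge\lambda Y\}$$
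over all $|g|\le1$ supported on the $R$-smooth numbers up to $Y$. For $0\le l\le n$, put $B(n,l)=Ckl(2-\sqrt{l/n})$, with $B(0,0)=0$. Then
$$Ck/2\le\partial_lB\le2Ck,\qquad\partial_nB=\tfrac12Ck(l/n)^{3/2}.\tag{4.2}$$
We show by induction on $\lfloor Y\rfloor$ that, for $Y=e^n\le N$ and $\lambda=e^{-l}$,
$$\mathcal N(Y,\lambda)\le N^\epsilon e^{B(n,l)}.\tag{4.3}$$
The proposition follows by summing over dyadic $\lambda$.

Put $c_1=10^{-4}$. The bound is trivial if $Y^{k+1}\le N^\epsilon$, or if $l\ge c_1^2n$ and $C$ is large.

Suppose $l\le\kappa n/3$. Let $\Gamma$ be a maximal subset of the level set with differences outside $\square$. By Cauchy–Schwarz and Lemma 3.1(3),
$$\lambda^2\le\mathbb E_{\xi,\xi'\in\Gamma}\nu(\xi-\xi')\ll|\Gamma|^{-1/(k+5)}+Y^{-\kappa}.$$
So $\mathcal N\ll\lambda^{-2k-10}$, which suffices.

In the remaining case, $r=c_1\sqrt{n/l}$ lies in $[1,k/100]$, and $R^{Ck}\le1/\lambda$ if $\eta$ is small. Put $V=Y^{r/(2k)}\ge R$. From the level set, remove all points at which the subsum over the multiples of some $d>R^4$ has size at least $\lambda Y/R^2$. Call the remainder $E$.

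Assign to each smooth $x>V$ a divisor $m\in(V,VR]$. Then
$$\tilde g(\alpha,\beta)=\sum_m\tilde g_m(m^k\alpha,m\beta)+O(V),$$
where $g_m$ is supported on smooth numbers up to $Y/V$. At each point of $E$, at least $\lambda V/4$ terms have size at least $\lambda Y/(4RV)$. So one term $m$ is this large on a set $E'\subseteq E$ of relative measure at least $\lambda/(4R)$.

As $m$ has at most $R/2$ divisors, Möbius inversion shows that on $E$ the $x$ with $(x,m)>R^4$ contribute at most $\lambda Y/4$. Hence, at each point of $E$, the subsum with $(x,m)=d$ has size at least $\lambda^2Y$ for some $d\le R^4$.

Apply Lemma 4.2 with $m/d$ and $\mu=\lambda^2$. It shows that each fibre of $(\alpha,\beta)\mapsto(m^k\alpha,m\beta)$ contains $O(R^{4k+5}\lambda^{-44})\le\lambda^{-45}$ points of $E$. Each fibre has $m^{k+1}$ points in all, so
$$\mathcal N(Y,\lambda)\le\lambda^{-47}\mathcal N\Big(\frac YV,\frac\lambda{4R}\Big)+\sum_{R^4<d\le R^2/\lambda}d^{k+1}\mathcal N\Big(\frac Yd,\frac{\lambda d}{R^2}\Big).$$
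By (4.2), the value of $B$ drops by at least $(Cc_1/4-4)l$ in the first term, and by at least $\frac14Ck\log d$ in the others. For large $C$ this proves (4.3). ∎

## 5. Equidistribution

This section and the next prove the following.

**Proposition 5.1.** *Let $(\mathbf a,\mathbf b)$ be admissible, with $s\ge4k+58$. Let $\mathcal A\subseteq[N]$ with $\#\mathcal A\ge\delta N>0$, and suppose that*
$$\int_{\mathbb T^2}|\tilde g|^{s-1}\le N^{s-k-2+\kappa/6}\qquad\text{whenever }|g|\le1_{\mathcal A}.\tag{5.1}$$
*Then $T(\mathcal A)\ge\exp(-O(\log^{2200}(2/\delta)))N^{s-k-1}$.*

We fix a large integer $Q$ and a small $\varepsilon>0$, both depending only on $\mathcal V$, and put $W=Q!$. Implied constants in the proof do not depend on $Q$ or $\varepsilon$. By decreasing $\delta$ we may assume that it is small in terms of both, and $o(1)$ refers to $\delta\to0$. Put
$$\mathcal L=\log(2/\delta),\qquad M=\mathcal L^{11},\qquad X=\exp(M^3),\qquad H=\exp(M^6).$$
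We may assume that $N\ge\exp(M^{200})$, since otherwise one diagonal solution suffices.

### 5.1. Blocks

Put $\varpi=2k+26$, so that $s\ge2\varpi+6$. Call indices $i,l$ *parallel* if $a_ib_l=a_lb_i$.

**Case I:** some parallel class $J$ has at least $\varpi+3$ elements. On $J$, write $\mathbf a=\gamma_0\mathbf v$ and $\mathbf b=\gamma_1\mathbf v$, with $\mathbf v$ primitive. Put $\rho=2$. Choose $\varpi+3$ singletons in $J$, called *blocks*.

**Case II:** there is no such class. Put $J=[s]$ and $\rho=3$. Write $\mathbf a=\gamma_0\mathbf v$ and $\mathbf b=\gamma_1\mathbf v+\gamma_2\mathbf v'$, where $\mathbf v,\mathbf v'$ is a basis of $\mathbb Z^s\cap(\mathbb Q\mathbf a+\mathbb Q\mathbf b)$. List the indices class by class. The *blocks* are the non-parallel pairs $\{i,i+\varpi+3\}$ with $i\le\varpi+3$.

We write formulas for Case II. In Case I, the terms and coordinates associated with $\mathbf v'$ are to be omitted.

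Two blocks $I_1,I_2$ are declared *wide*. The other blocks, and all indices in $J\setminus(I_1\cup I_2)$, are *narrow*. Fix $\Delta\in\mathbb N$ divisible by every $v_i$, by $\gamma_0\gamma_1$ in Case I, and by the determinants $v_iv_l'-v_lv_i'$ of the blocks in Case II.

### 5.2. An extremal weight

Call a progression $P$ *flat* if $\operatorname{diam}P\le X^{-3}\min P$ and $W_1=W\binom k2$ divides $q/(q,u)$. Subprogressions inherit flatness.

Write $u/q=u'/q'$ in lowest terms. The $\psi_j$ are proportional to the numbers $\binom kju'^{k-j}q'^{j-2}$, whose greatest common divisor divides $\binom k2$. So, on a flat progression,
$$\psi(y)\equiv\psi_2y^2\bmod W,\qquad(\psi_2,W)=1,\qquad\psi(y)/Z=(y/L)^2+o(1).\tag{5.2}$$

A *weight of level $j$* is a function $w>0$ on a flat progression $P$ with $|P|\ge N\exp(-jM^{20})$, such that $\max w\le X\min w$ and
$$|\log w(x)-\log w(x')|\le e^{jM}\|\Phi(x)-\Phi(x')\|.$$
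Here $\Phi$ is a list of at most $jM$ phases together with at most $j^2M$ linear phases. Let $\delta_j$ be the supremum of $\mathbb E\,w1_{\mathcal A}/\mathbb E\,w$ over these weights.

We have $\delta_1\ge\delta/2$. Indeed, put $n=\lceil2\mathcal L\rceil$, and discard all $x\le\delta N/4$ and all multiples of $p^n$ for $p\mid W_1$. The remaining integers split into sufficiently long flat progressions of common difference $W_1^{n+1}$.

Consequently $\delta_{j+1}\le(1+\varepsilon)\delta_j$ for some $j\le M^{1/10}$. Fix this $j$, and put
$$f=\frac{1_{\mathcal A}}{(1+\varepsilon)\delta_{j+1}}\le\frac2\delta,\qquad R_n=\exp((j+n/10)M)\quad(0\le n\le10).$$
Then
$$\mathbb E\,fw\le(1+\varepsilon)^{-1}\mathbb E\,w\qquad\text{for every weight }w\text{ of level }j+1,\tag{5.3}$$
while some weight $w_0$ of level $j$ has
$$\mathbb E\,fw_0\ge(1-3\varepsilon)\mathbb E\,w_0.\tag{5.4}$$

### 5.3. Regularisation

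The next lemma plays the part of [CPV, Lemma 2.9]. We avoid changes of basis, which would inflate the Lipschitz constant.

**Lemma 5.2.** *The domain of $w_0$ has a subprogression $P$, of relative size at least $\exp(-M^{16})$, on which (5.4) holds and $\log w_0$ is a $2R_0$-Lipschitz function of $\Delta^2\Theta$. Here $\Theta=(\Theta^{(2)},\Theta^{(1)})$ consists of $d_2\le jM$ phases and $d_1\le(j^2+j)M$ linear phases, and vanishes at a point of $P$.*

*Moreover, there is a connected subtorus $K=K_2\times K_1$ of $\mathbb T^{d_2}\times\mathbb T^{d_1}$ with the following property. Let $\theta$ list the frequencies of $\Theta$ on a subinterval of $P$ of relative length at least $X^{-3}$, with any base point. Then, for $|m|\le X^3$:*

1. *if $m\in K^\perp$, then $m\cdot\theta\in H^{-1}\square$;*
2. *if $m\notin K^\perp$, then $\operatorname{ht}(m\cdot\theta)\ge H$;*
3. *if $m^{(2)}\notin K_2^\perp$, then the first coordinate $\alpha$ of $m\cdot\theta$ has $\operatorname{ht}(\alpha,0)\ge H$.*

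*Proof.* We describe a procedure for a list of $n\le M^{5/4}$ phases and a threshold $H'\ge H$. Let $\vartheta_m$ be the coefficient of $\psi$ in the combination indexed by $m$, and put $Y=Z$. For a list of linear phases, use instead the coefficient of $y$ and $Y=L$. For $|m|\le X^3$, call $m$ *null* if $Y\|\vartheta_m\|\le1/H'$, and *major* if $r+Y\|r\vartheta_m\|\le H'$ for some $r\in\mathbb N$.

Choose a maximal independent set of major vectors. Let $q_1\le H'^{\,n+1}$ be the product of their values of $r$ and the absolute value of a non-zero maximal minor. By Cramer's rule, every $m$ in their rational span with $|m|\le X^3$ has $Y\|q_1\vartheta_m\|\le H'^{\,n+1}$.

Partition the progression into subprogressions of relative common difference $q_1$ and relative diameter $\asymp H'^{\,-n-4}$, and keep one on which (5.4) holds. By (3.1), all these $m$ are now null. Either there are no other major vectors, or the span of the major vectors has grown. After at most $n+1$ rounds, the major vectors are all null, and they are exactly the $m$ with $|m|\le X^3$ in a rational subspace. The total loss in length is at most $H'^{\,M^3}$.

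Divide the phases of $w_0$ by $\Delta^2$. Apply the procedure to the at most $jM$ general phases, with $H'=\exp(M^{12})$. On the resulting progression, split each of them into a multiple of $\psi$, placed in $\Theta^{(2)}$, and a linear phase. Let $\Theta^{(1)}$ comprise all the linear phases, and apply the procedure to it with $H'=H^2$. Subtract constants so that $\Theta$ vanishes at a point. Let $K_2^\perp$ and $K_1^\perp$ be the integer points of the two subspaces.

The second application, together with the passage to a subinterval, costs at most $\exp(M^{10})$ in length. By (3.1), null combinations of $\Theta^{(2)}$ still have frequency in $H^{-2}\square$, and the others satisfy (3). Null combinations of $\Theta^{(1)}$ remain null, and the others have height at least $H^2X^{-3}$. This gives (1) and (2). ∎

Put $d=d_1+d_2\le M^{5/4}$, and note that $R_{10}^{O(d)}=X^{o(1)}$. Let $\Psi$ be a function on $\mathbb T^d$ with supremum and Lipschitz norms at most $X^{1+o(1)}$. Approximate it by its Fejér mean of degree $X^2$ in each variable. Lemmas 3.1 and 5.2 then give, on each of the above subintervals,
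$$\mathbb E_y\Psi(\Theta(y))=\int_K\Psi+O(X^{-1+o(1)}).\tag{5.5}$$

### 5.4. Poisson kernels and the choice of centre

On a torus of any dimension, put
$$\Pi_R(t)=\sum_me^{-|m|/R}e(m\cdot t).$$
In one dimension $1/(3R)\le\Pi_R\le3R$, and $\log\Pi_R$ is $2\pi R$-Lipschitz.

Suppose that a probability density on a torus is proportional to a product of kernels $\Pi_R(\gamma)$, for various characters $\gamma$ and parameters $R$. Shifting one index in the Fourier expansion shows that each factor satisfies
$$e^{-|n|/R}\le\mathbb E\,e(n\gamma)\le1,\qquad\text{and hence}\qquad\mathbb P(\|\gamma\|>z)\ll1/(Rz).\tag{5.6}$$
The second bound follows by averaging the first over $1\le n\le\lceil1/z\rceil$.

For $I\subseteq J$ and $t_i=(t_i^{(2)},t_i^{(1)})\in\mathbb T^d$, put
$$\tau_I(\mathbf t)=\Big(\sum_{i\in I}v_it_i,\ \sum_{i\in I}v_i't_i^{(1)}\Big),\qquad\mathbf K=K\times K_1.$$
For wide $I$, define
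$$\mu_0(t)\propto\Pi_{R_4}(t),\qquad\mu(t)\propto\Pi_{R_4}(\Delta t),\qquad\mu_I(\mathbf t)\propto\Pi_{R_1}(\Delta\tau_I(\mathbf t))\,\Pi_{R_1}(\Delta t^{(2)}_{\min I}).$$
These are normalised to have integral $1$ over $K$ or $K^I$, and the last factor is omitted in Case I.

Let $\chi\propto\Pi_{R_1}$ have integral $1$ over $\mathbf K$, and put $\mathcal M=\int_{\mathbf K}\chi^2\ge1$. A non-singular integer matrix preserves Haar measure on a power of a connected torus. So, under $\mu_I$, the variable $\tau_I$ has density $\chi(\Delta\,\cdot)$ on $\mathbf K$. Put
$$G_I(\mathbf t,\mathbf t')=\mu_I(\mathbf t)\mu_I(\mathbf t')\Pi_{R_6}(\tau_I(\mathbf t)-\tau_I(\mathbf t')),\qquad\mathfrak m=\sum_{m\in\mathbf K^\perp}e^{-|m|/R_6}.$$
By Cauchy–Schwarz, $\int G_I\le\mathfrak m\mathcal M$.

Let $\mathcal G$ consist of $\mu_0$, $\mu$, and the normalised one-variable marginals of $G_{I_1}$ and $G_{I_2}$. Every $\Gamma\in\mathcal G$ has values $X^{o(1)}$, and $\log\Gamma$ is $R_7$-Lipschitz. By (5.6) and the choice of $\Delta$, it gives mass $1-o(1)$ to $\{t\in K:\|\Delta^2t\|\le\varepsilon/R_0\}$.

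Split $P$ into $\lfloor X^2\rfloor$ *cells*, namely intervals of nearly equal length.

**Lemma 5.3.** *There exist $t_*\in K$ and a cell $P_*$ in the middle third of $P$ such that*
$$0\le\mathbb E_{y\in P'}(1-f(y))\Gamma(\Theta(y)-t_*)\ll\varepsilon\qquad(\Gamma\in\mathcal G)$$
*for every union $P'$ of consecutive cells containing $P_*$.*

*Proof.* By (5.3), these averages are non-negative on each cell, for every $t_*$.

Normalise $w_0$ to take values in $[1,X]$. Extend it to a function on $\mathbb T^d$ with the same bounds and Lipschitz property. The function
$$\Psi(t)=\int_Kw_0(t_*)\Gamma(t-t_*)\,dt_*$$
is at least $(1-3\varepsilon)w_0$ on $K$. Apply (5.5) to $w_0$, to $\Psi$ and to $((1-3\varepsilon)w_0-\Psi)_+$. With (5.4), this gives
$$\mathbb E_P(1-f)\Psi(\Theta)\ll\varepsilon\int_Kw_0.$$
Summing over $\mathcal G$, we find a $t_*$ that works for $P'=P$. The weak-type Hardy–Littlewood maximal inequality, applied to the sequence of cell averages, now supplies $P_*$. ∎

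## 6. Configuration control

Fix $P'$ as in Lemma 5.3, with a base point $u\in P_*$. The notation of §3 now refers to $P'$, and all weights are evaluated at $t_i=\Theta(y_i)-t_*$.

### 6.1. Large values

Put
$$\mathfrak g(\xi)=\max\{|\mathbb E\,f\mu\,e(\xi)|,\ |\mathbb E\,\mu\,e(\xi)|\},\qquad\Sigma=\{\Delta m\cdot\theta:|m|\le R_5\}+\square.$$

**Lemma 6.1.** *If $N^{-\kappa/3}\le\lambda\le1$, then $\{\mathfrak g\ge\lambda\}$ is covered by $O(\lambda^{-\varpi})$ translates of $\Sigma$.*

*Proof.* Put $\nu^*(\xi)=\max_{|m|\le R_5/2}\nu(\xi+\Delta m\cdot\theta)$. We first show that
$$|\mathbb E\,\mu\,e(\xi)|\le\nu^*(\xi)+O(X^{-10}).\tag{6.1}$$
Expand $\mu$ as a Fourier series. Its coefficients are non-negative, with sum $X^{o(1)}$, and the terms with $|m|>R_5/2$ are negligible. By Lemmas 3.1 and 5.2, the remaining $m$ with $\nu(\xi+\Delta m\cdot\theta)\ge X^{-11}$ lie in one coset of $K^\perp$. The coefficients on a coset sum to a Fourier coefficient of $\mu|_K$, which is at most $1$. This proves (6.1).

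Let $\Gamma$ be a maximal set of frequencies with $|\mathbb E\,f\mu\,e(\xi)|\ge\lambda$ and with differences outside $\Sigma$. For any non-empty $\Gamma'\subseteq\Gamma$, there are unimodular $c_\xi$ such that $\phi=\mathbb E_{\xi\in\Gamma'}c_\xi e(\xi)$ has $\mathbb E\,f\mu|\phi|\ge\lambda$.

By Lemma 3.1(3), for each $\xi$ and each $z\ge N^{-\kappa}$ there are $O(z^{-k-5})$ elements $\xi'\in\Gamma$ with $\nu^*(\xi-\xi')\ge z$. Hence
$$\mathbb E|\phi|^2\ll|\Gamma'|^{-1/(k+5)}+N^{-\kappa},\qquad\mathbb E\,\mu|\phi|^2\ll|\Gamma'|^{-1/(k+5)}+X^{-10}.\tag{6.2}$$

First take $\Gamma'=\Gamma$. If $\lambda\le1/X$, then $f\mu\le X^{o(1)}$ and the first bound give $|\Gamma|\ll\lambda^{-2k-11}$. If $1/X\le\lambda\le\delta^k$, then the second gives
$$|\Gamma|\ll(\delta\lambda^2)^{-k-5}\le\lambda^{-2k-14}.$$
With $1$ in place of $f$ there is no factor $\delta$, so these two arguments treat $\mathbb E\,\mu\,e(\xi)$ for all $\lambda$.

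Now suppose $\lambda\ge\delta^k$. Put $n=\lceil\mathcal L\rceil$ and $z=(\lambda/2)^{2n}$. Hölder's inequality gives $\mathbb E\,\mu|\phi|^{2n}\ge e^{-n}\lambda^{2n}$. Let
$$\Xi=\xi_1+\dots+\xi_n-\xi_{n+1}-\dots-\xi_{2n},$$
where the $\xi_i\in\Gamma$ are uniform and independent. By (6.1), we have $\nu^*(\Xi)\ge z$ with probability at least $z$. By Lemma 3.1, there is an $r\ll z^{-k}\le R_5$ such that
$$\Xi\in\{\Delta m\cdot\theta:|m|\le R_5\}+r^{-1}\mathbb Z^2+O(R_5)\square$$
with probability $\gg z^4$. This probability is at least $(\lambda/3)^{8n}$.

Round all frequencies to characters of $G=\mathbb Z/10Z\mathbb Z\times\mathbb Z/10L\mathbb Z$. On the above event, the signed sum of the rounded $\xi_i$ is an integer combination, of norm $O(R_5)$, of the two standard generators of $\widehat G$ and the roundings of $\theta$, $(1/r,0)$ and $(0,1/r)$. We may therefore apply Lemma 1.4 with $(\lambda/3)^4$ in place of $\lambda$, and with $\Lambda\ll\mathcal L^2$.

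This gives $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\gg\lambda^{16}|\Gamma|$, whose rounded elements differ from a fixed character by slow characters. Evaluate everything at $(\psi(y),y)$. The rounding errors are $O(1)$-Lipschitz functions of the phases $\psi(y)/10Z$ and $y/10L$. So the function $|\phi|$ attached to $\Gamma'$ is $R_6$-Lipschitz in $\Theta$ and $O(\mathcal L^{10})$ further phases.

Thus $\mu(|\phi|+\lambda/4)$ is a weight of level $j+1$, and (5.3) gives $\mathbb E\,\mu|\phi|\ge\lambda/2$. By (6.2) we have $|\Gamma'|\ll\lambda^{-2k-10}$, and so $|\Gamma|\ll\lambda^{-\varpi}$. ∎

### 6.2. The wide blocks

For $\zeta\in\mathbb T^\rho$, define
$$S(\mathbf y)=\sum_{i\in J}(v_i\psi(y_i),\,v_iy_i,\,v_i'y_i),\qquad\pi_i\zeta=(v_i\zeta_1,\ v_i\zeta_2+v_i'\zeta_3).$$
Let $d\zeta$ be $ZL^{\rho-1}$ times Lebesgue measure, and let $\square_\rho=[-1/Z,1/Z]\times[-1/L,1/L]^{\rho-1}$.

Each phase is an affine function of $(\psi(y),y)$. Substituting gives $\tau_J(\mathbf t)=\tau(S(\mathbf y))$, for an affine map $\tau$ on $\mathbb Z^\rho$. Let $\zeta(m)\in\mathbb T^\rho$ be the linear part of $m\cdot\tau$. For a large constant $C$, put
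$$\boldsymbol\Sigma=\{\zeta(m):|m|\le CR_5\}+\square_\rho.$$

**Lemma 6.2.** *Let $I$ be a block. The $\zeta$ for which each $\pi_i\zeta$ $(i\in I)$ lies in a given translate of $\Sigma$ are covered by $O(1)$ translates of $\boldsymbol\Sigma$.*

*Proof.* Let $\zeta$ be the difference of two such points. Solving for $(\zeta_1,\zeta_2)$ and $(0,\zeta_3)$ requires division by a divisor of $\Delta$. So each of them lies in $m\cdot\theta+\Delta^{-1}\mathbb Z^2+O(1)\square$, for some $|m|\ll R_5$. For $(0,\zeta_3)$, Lemma 5.2(3) forces $m^{(2)}\in K_2^\perp$. By Lemma 5.2(1), we may then replace $m^{(2)}$ by $0$. ∎

For $g\in\{f,1\}$ and wide $I$, put
$$F_I^g(\zeta)=\mathbb E\,\mu_I\prod_{i\in I}g(y_i)e(\pi_i\zeta(y_i)).$$

**Lemma 6.3.** *Over any translate of $\boldsymbol\Sigma$,*
$$\int|F_I^1|^2d\zeta\ll\mathcal M,\qquad\int|F_I^f-F_I^1|^2d\zeta\ll\varepsilon\mathcal M.$$
*Moreover, $\mathbb E(1-f)\mu\,e(\xi)\ll\varepsilon$ for all $\xi$.*

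*Proof.* Let $G$ be $\mu$, or $G_I$ viewed as a function of one variable $y_i$. For every phase $\phi$, the function $G(1+\frac12\cos2\pi\phi)$ is a weight of level $j+1$. Varying the constant term of $\phi$ in (5.3) gives
$$|\mathbb E_{y_i}(1-f)G\,e(\xi)|\le2U,\qquad U:=\mathbb E_{y_i}(1-f)G.$$
With Lemma 5.3, this proves the last assertion.

Now take $G=G_I$. By (5.3), we have $U\ge\frac\varepsilon2\mathbb E_{y_i}G$ and $\mathbb E_{y_i}(1+f)G\le2\mathbb E_{y_i}G$. So $\log U$ is $4R_7/\varepsilon$-Lipschitz in each other $t_l$, and $U$ is a weight of level $j+1$ in each other variable. By (5.3), deleting factors $f(y_l)$ can only increase an average of $U$.

Put $h=\prod_{i\in I}f(y_i)-1$, and telescope this product. The preceding observations, with (5.5) and Lemma 5.3, give
$$\begin{aligned}\sum_me^{-|m|/R_6}\big|(F_I^f-F_I^1)(\zeta+\zeta(m))\big|^2&=\mathbb E\,G_I\,h(\mathbf y)h(\mathbf y')\prod_{i\in I}e(\pi_i\zeta(y_i)-\pi_i\zeta(y_i'))\\&\ll\sum_{i\in I}\mathbb E\,G_I(1-f(y_i))\ll\varepsilon\mathfrak m\mathcal M.\end{aligned}$$
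The same sum for $F_I^1$ is at most $\mathbb E\,G_I\ll\mathfrak m\mathcal M$.

Integrate over $\zeta\in\zeta_0+2\square_\rho$. By Lemma 5.2(1), each point of $\zeta_0+\boldsymbol\Sigma$ is covered with total weight at least $\mathfrak m/2$. ∎

### 6.3. A counting lemma

Consider the model system
$$\sum_{i\in J}v_iz_i^2=z,\qquad\sum_{i\in J}v_iz_i=\sum_{i\in J}v_i'z_i=0.$$
Let $\mathfrak S$ be its singular series for $z=0$, and let $\mathfrak J(z)$ be its singular integral over $[-\frac12,\frac12]^J$. Each of the at least $33$ blocks supplies square-root decay. So both converge absolutely, and $\mathfrak J$ is continuous. On the linear space, the quadratic form has rank at least $|J|-4\ge5$. It therefore has non-singular $p$-adic zeros, and $\mathfrak S>0$.

If $\mathbf a,\mathbf b$ are proportional, then this form is indefinite by admissibility (see the proof of Lemma 7.1), and we put $\mathcal Z=\{0\}$. Otherwise, let $z_0\ne0$ be a value that it takes in the open cube, and put $\mathcal Z=z_0[1/8,1]$. In both cases there are non-singular real solutions, so $\mathfrak J\gg1$ on $\mathcal Z$.

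A *target* is a vector $\mathbf n\in W\mathbb Z^\rho$ such that
$$\|\Delta\tau(\mathbf n)\|\ll1/R_3,\qquad(n_1/Z,n_2/L,n_3/L)=(z,0,0)+o(1)\ \text{ for some }z\in\mathcal Z.$$
Put
$$\mathcal W=\mu_{I_1}\mu_{I_2}\prod_{i\text{ narrow}}\mu(t_i),\qquad F^g(\zeta)=\mathbb E\,\mathcal W\,e(\zeta\cdot S(\mathbf y))\prod_{i\in J}g(y_i),$$
and
$$\mathfrak E=\{\zeta:\mathfrak g(\pi_i\zeta)\ge N^{-\kappa/3}\text{ for all narrow }i\}.$$

**Lemma 6.4.** *Suppose that $u$ is within $o(L)$ steps of the middle of $P'$. Then every target satisfies*
$$\operatorname{Re}\int_{\mathfrak E}F^f(\zeta)e(-\zeta\cdot\mathbf n)\,d\zeta\gg1.$$

*Proof.* **Replacing $f$ by $1$.** Let $\mathcal N=\prod_{i\text{ narrow}}\mathfrak g(\pi_i\zeta)$. Let $\mathfrak g_*$ be the maximum of $\prod_{i\in I}\mathfrak g(\pi_i\zeta)$ over the $\varpi+1$ narrow blocks. With $\vartheta=(\varpi+\frac12)/(\varpi+1)$, we have $\mathcal N^\vartheta\ll\mathfrak g_*^{\varpi+1/2}$.

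By Lemmas 6.1 and 6.2, the set $\mathfrak E\cap\{\mathfrak g_*\ge\lambda\}$ is covered by $O(\lambda^{-\varpi}\log^2(2/\lambda))$ translates of $\boldsymbol\Sigma$. Summing over dyadic $\lambda$ and using Lemma 6.3 gives
$$\int_{\mathfrak E}|F_I^g|^2\mathcal N^\vartheta\ll\mathcal M,\qquad\int_{\mathfrak E}|F_I^f-F_I^1|^2\mathcal N^\vartheta\ll\varepsilon\mathcal M,\qquad\int_{\mathfrak E}\mathcal N^\vartheta\le X^{o(1)}.\tag{6.3}$$
The products of the narrow factors in $F^f$ and $F^1$ differ by $O(\min\{\varepsilon,\mathcal N\})$. By Cauchy–Schwarz,
$$\int_{\mathfrak E}|F^f-F^1|\ll\varepsilon^{1-\vartheta}\mathcal M.\tag{6.4}$$

**Pruning.** Let $\mathfrak M$ be the union of the translates of $Q\square_\rho$ by the rational points of denominator at most $Q$. Let $\mathcal R$ be a set of shortest representatives for the cosets of $\mathbf K^\perp$ that meet $\{|m|\le CR_5\}$. Put
$$\mathfrak U=\bigcup_{m\in\mathcal R}(\mathfrak M-\zeta(\Delta m)).$$
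The union is disjoint by Lemma 5.2, and has measure $X^{o(1)}$. In particular, $\int_{\mathfrak U\setminus\mathfrak E}|F^1|=o(1)$.

Suppose that $\zeta\notin\mathfrak U$ and $|F^1(\zeta)|>X^{-10}$. Expanding $\mathcal W$ and using Lemma 3.1, we find vectors $m_i$ with $|m_i|\le R_5$ and
$$\operatorname{ht}(\pi_i\zeta+\Delta m_i\cdot\theta)\le X^{O(1)}\qquad(i\in J).$$
By the choice of $\mathbf v,\mathbf v'$, both $(\zeta_1,\zeta_2)$ and $(0,\zeta_3)$ are integer combinations of the $\pi_i\zeta$. Treating the latter as in Lemma 6.2, we obtain $\zeta=\zeta_0-\zeta(\Delta m)$, where $m\in\mathcal R$ and every $\pi_i\zeta_0$ has height $X^{O(1)}$.

As $\zeta_0\notin\mathfrak M$, each narrow block contains an $i$ with $\operatorname{ht}(\pi_i\zeta_0)\gg Q^{1/2}$. Lemmas 3.1 and 5.2 then give $\nu^*(\pi_i\zeta)\ll Q^{-1/(2k)}$. By (6.1) and (6.3),
$$\int_{\mathfrak E\setminus\mathfrak U}|F^1|\ll Q^{-(1-\vartheta)/(2k)}\mathcal M+X^{-10(1-\vartheta)+o(1)}.\tag{6.5}$$

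**The main term.** Let $\zeta=\zeta_0-\zeta(\Delta m)$, with $\zeta_0\in\mathfrak M$ and $m\in\mathcal R$. Expand $\mathcal W\,e(-\Delta m\cdot\tau_J)$ as a Fourier series. By Lemmas 3.1 and 5.2, characters that are non-trivial on $K^J$ contribute negligibly, and the others of norm at most $X^3$ equal $1+O(1/H)$. So, with error $O(X^{-10})$,
$$F^1(\zeta)e(-\zeta\cdot\mathbf n)=\mathbb E\,e(\zeta_0\cdot(S(\mathbf y)-\mathbf n))\cdot e(\Delta m\cdot\tau(\mathbf n))\int_{K^J}\mathcal W\,e(-\Delta m\cdot\tau_J).$$

By the argument for (5.6), the last integral is $\hat\chi(m)^2$ times a number between $e^{-O(|m|/R_4)}$ and $1$. The $m$ with $|m|>R_2$ contribute $o(1)$ in total. For the others, $e(\Delta m\cdot\tau(\mathbf n))=1+o(1)$. By Parseval, the last two factors therefore sum over $\mathcal R$ to $(1+o(1))\mathcal M$.

By (5.2) and the definition of a target, the first factor integrates over $\mathfrak M$ to $\mathfrak S_Q\mathfrak J_Q(z)+o(1)$, where the subscript denotes truncation at $Q$. Combining this with (6.4) and (6.5), the integral in the lemma equals
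$$\mathcal M\Big(\mathfrak S_Q\mathfrak J_Q(z)+O\big(Q^{-(1-\vartheta)/(2k)}+\varepsilon^{1-\vartheta}\big)+o(1)\Big).$$
It remains to take $Q$ large and $\varepsilon$ small. ∎

### 6.4. Summing over targets

**Lemma 6.5.** *Let $c_1,\dots,c_n$ be non-zero integers summing to zero. A subset of $[N]$ of density $\sigma>0$ contains at least $\exp(-O_{\mathbf c}(\log^9(2/\sigma)))N^{n-1}$ solutions to $\sum c_iz_i=0$.*

*Proof.* This is trivial for $n=2$, and is due to Kościuszko [Kos] for $n\ge4$. For $n=3$, apply the theorem on $2$-degenerate binary systems in [FHHK, §1.2] to the forms $c_2c_3(x-y)$, $c_1c_3(y-z)$, $c_1c_2(z-x)$. It shows that a subset of $\mathbb Z/p\mathbb Z$ with no non-trivial solution has density at most $\exp(-c(\log p)^{1/9})$. Varnavides's argument gives the count. ∎

*Proof of Proposition 5.1.* If $\mathbf a,\mathbf b$ are proportional, then $J=[s]$, the system reads $S(\mathbf y)=0$, and $0$ is a target. In this case take $P'$ centred on $P_*$, of relative length about $1/X$, and pass to Step 3 with the single datum $\mathbf n=0$, of weight $1$. In Steps 1 and 2 we assume that $\mathbf a,\mathbf b$ are not proportional.

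**Step 1: popular differences.** By Lemma 5.3, we have $\mathbb E_{P_*}f\mu_0\ge1/2$. By (5.5) and (5.6), the points with $\|\Theta-t_*\|>1/R_3$ contribute $o(1)$. So the elements of $\mathcal A$ with $\|\Theta-t_*\|\le1/R_3$ have density $X^{-o(1)}$ in $P_*$.

Put $q_*=W\Delta q^k$, and let $\boldsymbol\beta\in\mathbb R^d$ list the coefficients of $x$ in $\Theta$. By pigeonholing, these elements include a set $\mathcal A_1$ such that:

- $\mathcal A_1$ has density $X^{-o(1)}$ in $P_1$, the intersection of $P_*$ with a class modulo $q_*$;
- $\|(x-x')\boldsymbol\beta\|\le1/R_3$ for all $x,x'\in\mathcal A_1$.

Take the base point $u\in\mathcal A_1$, and put $Y=(\operatorname{diam}P)^2/(Xu)$. By flatness, $Y\le X^{-4}\operatorname{diam}P$.

By Cauchy–Schwarz, at least $X^{-o(1)}|P_1|Y/q_*$ pairs in $\mathcal A_1$ differ by at most $Y$. Discard the differences smaller than $Y/X$, and those with fewer than $|P_1|/X$ representations. For some $Y'\in[Y/X,Y]$, we are left with a set $\mathcal H$ of at least $Y/(Xq_*)$ differences $\ell$ satisfying $Y'\le|\ell|\le2Y'$. We may take them all to have whichever sign we wish.

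Put
$$\mathcal B=\{\ell\in q_*\mathbb Z:|\ell|\le Y'/20,\ \|\ell\boldsymbol\beta\|\le1/R_3\},\qquad\omega=|\mathcal B|^{-1}1_{\mathcal H+\mathcal B}*1_{\mathcal B}.$$
Then $0\le\omega\le1$, and $\omega=1$ on $\mathcal H$. Pigeonholing gives $|\mathcal B|\ge X^{-o(1)}Y'/q_*$, so $\|\hat\omega\|_1\le X$. We extend $\omega$ by zero off $\mathbb Z$.

**Step 2: the targets.** A vector $\mathbf x$ lies on $\mathcal V$ and has $\mathbf a\cdot\mathbf x=h$ if and only if
$$\sum_{i\le s}a_i\psi(y_i)=-ku^{k-1}h/D,\qquad\mathbf a\cdot\mathbf y=h/q,\qquad\mathbf b\cdot\mathbf y=0.\tag{6.6}$$

In Case II, a *datum* is an integer $\ell$ with $\omega(\ell)>0$, and we put $h=\gamma_0\gamma_2\ell$. Then (6.6) reads $S(\mathbf y)=\mathbf n$, where
$$\mathbf n=\ell\,(-ku^{k-1}\gamma_2/D,\ \gamma_2/q,\ -\gamma_1/q),\qquad\tau(\mathbf n)=\ell\,(\gamma_2\boldsymbol\beta,\,-\gamma_1\boldsymbol\beta^{(1)}).$$

In Case I, the integers $c_i=\gamma_1a_i-\gamma_0b_i$ $(i\notin J)$ are non-zero and sum to zero. Fix $i_0\notin J$. A *datum* is a tuple $(x_i)_{i\notin J}$ from $\mathcal A_1$ such that $\ell=\sum c_ix_i/c_{i_0}$ has $\omega(\ell)>0$, and we put $h=c_{i_0}\ell/\gamma_1$. The last two equations of (6.6) are then equivalent. So (6.6) again reads $S(\mathbf y)=\mathbf n$, where now
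$$\gamma_0\mathbf n=\Big(-\frac{ku^{k-1}h}D,\frac hq\Big)-\sum_{i\notin J}a_i(\psi(y_i),y_i),\qquad\gamma_0\tau(\mathbf n)=h\boldsymbol\beta-\sum_{i\notin J}a_i(\Theta(x_i)-t_*).$$

In both cases $\mathbf n\in W\mathbb Z^\rho$ and $\|\Delta\tau(\mathbf n)\|\ll1/R_3$. Take $P'$ centred on $P_*$, with $qL\asymp\sqrt{uY'}$. Its relative length in $P$ is $\gg X^{-1}$ and $\ll X^{-1/2}$. Then $n_2,n_3=o(L)$, and
$$\frac{n_1}Z=-\frac{2uh}{\gamma_0(k-1)(qL)^2}+o(1).$$
Since $0.9Y'\le|\ell|\le2.1Y'$, we can choose $L$ and the sign of $\mathcal H$ so that every datum yields a target.

We have $|\mathcal H|\ge N\exp(-M^{21})$. In Case I, for each $\ell\in\mathcal H$, apply Lemma 6.5 to $\mathcal A_1\cap(\mathcal A_1-\ell)$, which has density at least $\exp(-M^{21})$ in $[N]$. Adding $\ell$ to coordinate $i_0$ of a solution produces a datum. Thus, in both cases,
$$\sum_{\text{data}}\omega(\ell)\ge\exp(-M^{190})N^{s-|J|+\rho-2}.\tag{6.7}$$
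This also holds in the proportional case.

**Step 3: the remaining frequencies.** Put $\Phi(\zeta)=\sum_{\text{data}}\omega(\ell)e(-\zeta\cdot\mathbf n)$. As the weights are $X^{o(1)}$, orthogonality gives
$$X\,T(\mathcal A)\ge\frac{L^{|J|}}{ZL^{\rho-1}}\int_{\mathbb T^\rho}F^f\Phi\,d\zeta.$$
By Lemma 6.4 and (6.7), the contribution of $\mathfrak E$ has real part at least $\exp(-M^{191})N^{s-k-1}$.

To treat the complement, put
$$\iota(\alpha,\beta)=(\gamma_0D\alpha,\ \gamma_0ku^{k-1}q\alpha+\gamma_1q\beta,\ \gamma_2q\beta).$$
For $i\in J$, the frequency of $a_i\alpha x^k+b_i\beta x$ is $\pi_i\iota(\alpha,\beta)$.

In Case I, the map $\iota$ preserves Lebesgue measure, and we substitute $\zeta=\iota(\alpha,\beta)$. We have
$$-\iota\cdot\mathbf n=\sum_{i\notin J}\big(a_i\alpha(x_i^k-u^k)+b_i\beta(x_i-u)\big).$$
So Fourier inversion of $\omega$ separates the variables in $\Phi$, at a cost of $\|\hat\omega\|_1\le X$.

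In Case II we have $\iota\cdot\mathbf n=0$. We replace $\zeta$ by $\zeta+\iota(\alpha,\beta)$ and average over $(\alpha,\beta)$ first. The factor $\Phi$ does not depend on $(\alpha,\beta)$, and the mean of $|\Phi|$ is at most $X$.

In either case, expand the wide weights as Fourier series. At a total cost of at most $X^2$, we are left with integrals of $\prod_{i\le s}|\tilde g_i(a_i\alpha,b_i\beta)|$, where $|g_i|\le1_{\mathcal A}$. These are taken over regions on which some factor is at most $N^{1-\kappa/3}$. By Hölder's inequality and (5.1), the complement of $\mathfrak E$ contributes $O(X^2N^{s-k-1-\kappa/6})$. As $N\ge\exp(M^{200})$, this is negligible. ∎

## 7. Proofs of the main theorems

### 7.1. The compact setting

Let $s\ge s_0(k)$. We import two estimates from [CPV, Lemma 3.3 and the proof of Lemma 5.1]. For $|g|\le1_{[N]}$,
$$\int_{\mathbb T^2}|\tilde g|^{s_0-1}\ll_\epsilon N^{s_0-k-2+\epsilon},\qquad\int_{\mathbb T^2}|\tilde g|^{s_0-1/2}\ll N^{s_0-k-3/2}.\tag{7.1}$$
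Put $G=\prod_i|\tilde g_i(a_i\alpha,b_i\beta)|$, where $|g_i|\le1_{[N]}$. By Hölder's inequality, every measurable $\mathfrak B\subseteq\mathbb T^2$ satisfies
$$\int_{\mathfrak B}G\ll N^{s-k-1}\sup_{\mathfrak B}(G/N^s)^{1/(2s)}.\tag{7.2}$$

Map $x\in[N]$ to $(x/N,x)\in\Omega=[0,1]\times\widehat{\mathbb Z}$, and give each solution in $[N]^s$ the mass $N^{k+1-s}$. By (7.2) and Lemma 3.1, the frequencies of large height contribute arbitrarily little. As $s>3k$, the usual major arc calculation shows that these measures converge weakly on $\Omega^s$ to the product $\sigma_\infty\times\prod_p\sigma_p$ of the local density measures. On the smooth locus, each factor has positive density with respect to surface measure.

**Lemma 7.1.** *If $(\mathbf a,\mathbf b)$ is admissible, then $\mathcal V$ has smooth points arbitrarily close to $\mathbf 1=(1,\dots,1)$ over every completion of $\mathbb Q$.*

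*Proof.* If $\mathbf a,\mathbf b$ are not proportional, then $\mathbf 1$ is smooth. Otherwise, put $\mathbf x=\mathbf 1+t\mathbf y$ with $\mathbf a\cdot\mathbf y=0$. Then
$$t^{-2}\sum a_ix_i^k=\binom k2\sum a_iy_i^2+O(t).$$
For the form $\sum a_iy_i^2$, the hyperplane $\mathbf a\cdot\mathbf y=0$ is the orthogonal complement of the isotropic vector $\mathbf 1$. Restricting to it removes one positive and one negative eigenvalue. The restriction is therefore indefinite of rank $s-2\ge5$, so it has a non-singular zero over every completion. For small $t\ne0$, apply the implicit function theorem. ∎

**Lemma 7.2.** *If $p\nmid\prod a_ib_i$, then each marginal of $\sigma_p$ is within $O(p^{-3/2})$ of Haar measure in total variation.*

*Proof.* Let $g_1$ be locally constant with $|g_1|\le1$, and put $g_i=1$ for $i\ge2$. Then
$$\int g_1(x_1)\,d\sigma_p=\sum_{\alpha,\beta\in\mathbb Q_p/\mathbb Z_p}\ \prod_i\int_{\mathbb Z_p}g_i(x)e(a_i\alpha x^k+b_i\beta x)\,dx.$$
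The terms with $\alpha=0$ give $\int g_1$. If $\alpha$ has order $p^n$, then we sum the first two factors over $\beta$ by Cauchy–Schwarz and Parseval. Each other factor is $O(p^{-n/k})$. The error is thus $\ll\sum_{n\ge1}p^{n(1-(s-2)/k)}\ll p^{-3/2}$, as $s-2\ge5k/2$. ∎

*Proof of Theorem 1.1.* If a coefficient sum is non-zero, then there is no solution with all $x_i\equiv1\bmod q$, for large $q$. If only the second condition of admissibility fails, then strict convexity of $x^k$ forces every positive solution onto the diagonal.

Now let $(\mathbf a,\mathbf b)$ be admissible, and suppose that the lower bound fails. Then there are sets $\mathcal A\subseteq[N]$ of density at least $\delta$, with $N\to\infty$ and $T(\mathcal A)=o(N^{s-k-1})$. Pass to an ultraproduct, and give $[N]$ its Loeb measure.

**The limit object.** For $j\in\{1,k\}$, let $\mathfrak M_j\le{}^*\mathbb T$ consist of the $\alpha$ such that $N^j\|r\alpha\|$ is bounded for some standard $r\in\mathbb N$. This subgroup is divisible and contains the torsion. It therefore has a complement $\Gamma_j$ which is a $\mathbb Q$-vector space.

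The conditional expectation of $1_{\mathcal A}$ with respect to all the functions $e(\alpha x^k+\beta x)$ depends on only countably many of them. Let $\Gamma_j'\le\Gamma_j$ be countable subspaces containing the $\Gamma_j$-components of their coefficients, and let $G_j$ be the compact dual of $\Gamma_j'$.

By Lemma 3.1, the natural map from $[N]$ to $\mathcal Y=\Omega\times G_1\times G_k$ sends Loeb measure to the product probability measure. The conditional expectation is the pullback of some $f:\mathcal Y\to[0,1]$ with $\int f\ge\delta$. Call a function on $\mathcal Y$ a *trigonometric polynomial* if it is a finite combination of the $e(\alpha x^k+\beta x)$ with $\alpha\in\mathfrak M_k+\Gamma_k'$ and $\beta\in\mathfrak M_1+\Gamma_1'$. These are dense in $C(\mathcal Y)$.

Let $\sigma$ be the product of $\sigma_\infty\times\prod_p\sigma_p$ with the Haar measures on
$$\{\mathbf z\in G_1^s:\mathbf b\cdot\mathbf z=0\}\qquad\text{and}\qquad\{\mathbf z\in G_k^s:\mathbf a\cdot\mathbf z=0\}.$$
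For trigonometric polynomials $g$, we claim that
$$\operatorname{st}\Big(N^{k+1-s}\sum_{\mathbf x\in\mathcal V\cap[N]^s}\prod_ig(x_i)\Big)=\int g^{\otimes s}\,d\sigma.\tag{7.3}$$
Indeed, consider a term of the expansion, with components $\alpha_i\in\Gamma_k'$ and $\beta_i\in\Gamma_1'$. If $(\alpha_i)$ is a multiple of $\mathbf a$ and $(\beta_i)$ is a multiple of $\mathbf b$, then these components cancel on both sides, and weak convergence applies. Otherwise the right side vanishes. In that case no $(\alpha,\beta)$ puts every $(\alpha_i+a_i\alpha,\beta_i+b_i\beta)$ in $\mathfrak M_k\times\mathfrak M_1$, so the left side vanishes by Lemma 3.1 and (7.2).

Take $[0,1]$-valued trigonometric polynomials $g_n\to f$ in $L^1$. The function $1_{\mathcal A}-f$ is orthogonal to every $e(\alpha x^k+\beta x)$. So (7.2) and (7.3) give
$$\int g_n^{\otimes s}\,d\sigma\ll\|f-g_n\|_1^{1/(2s)}\to0.\tag{7.4}$$

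**A measure near the diagonal.** Let $\epsilon>0$ be small. Fix one $g=g_m$ with $\|f-g\|_1\le\epsilon$. Choose $w$ so large that $g$ is independent of the coordinates $p>w$, and that $w\ge\epsilon^{-2}+\prod|a_ib_i|$. We build a probability measure $\mathbb P$ on $\mathcal Y^s$ from the following independent components.

- At infinity and at each $p\le w$, take $\omega\mathbf z$. Here $\omega$ is uniform in $[\epsilon,1-\epsilon]$ or in $\mathbb Z_p$. The vector $\mathbf z$ is drawn from surface measure on a small open set of smooth points near $\mathbf 1$, supplied by Lemma 7.1.
- At each $p>w$, use $\sigma_p$, normalised.
- On $G_1$ and $G_k$, use Haar measure on the kernel, conditioned on all differences $z_i-z_1$ lying in a small open neighbourhood of $0$.

Since $\mathcal V$ is a cone, $\mathbb P$ is absolutely continuous with respect to $\sigma$. The components of the third kind are invariant under diagonal translation. Together with Lemma 7.2, this shows that each marginal of $\mathbb P$ is within $O(\epsilon)$ of the measure on $\mathcal Y$ in total variation.

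If the neighbourhoods are small enough, then the $s$ values of $g$ agree to within $\epsilon$ almost surely. Therefore, for all large $n$,
$$\int g_n^{\otimes s}\,d\mathbb P\ge\int_{\mathcal Y}g^s-O(\epsilon)\ge\delta^s-O(\epsilon)\ge\delta^s/2.$$
By absolute continuity, this contradicts (7.4). ∎

**Remark 7.3.** Let $\mathbf b=(1,\dots,1,1-s)$. Behrend's construction [Beh] gives $E\subseteq[n]$, of density $\exp(-O(\sqrt{\log n}))$, containing only diagonal solutions to $\mathbf b\cdot\mathbf z=0$; compare [Kos]. Let $\mathcal A$ consist of the $x\le N$ with
$$\sqrt2\,x\in\frac{E+[0,1/(2s)]}{2sn}\pmod1.$$
For large $N$ this has density $\gg|E|/n$. Apply (7.3), with $\sqrt2\in\Gamma_1'$, to majorants of $1_{\mathcal A}$. This gives $T(\mathcal A)\ll n^{2-s}N^{s-k-1}$. So Theorem 1.2 is false for $B<2$.

### 7.2. The quantitative theorems

Suppose that (5.1) holds and $s\ge4k+58$. By Hölder's inequality, the number of solutions in $\mathcal A$ with a repeated coordinate is
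$$\ll N\int_{\mathbb T^2}|\tilde1_{\mathcal A}|^{s-2}\le N\big(N^{s-k-2+\kappa/6}\big)^{(s-2)/(s-1)}\le N^{s-k-4/3}.\tag{7.5}$$

*Proof of Theorem 1.2.* We may assume that $N$ is large. Then (7.1) gives (5.1), and the theorem follows from Proposition 5.1 and (7.5), with $B=2200$. ∎

*Proof of Theorem 1.3.* Let $C_0$ be large, and apply Proposition 4.1 with $\epsilon=\kappa/7$. For large $N$, every set of $N^\eta$-smooth numbers in $[N]$ then satisfies (5.1). There are $\gg N$ such numbers, so some colour class contains $\gg N/r$ of them. Proposition 5.1 now gives (2).

For (1), put $Y_i=\exp(2^i(\log N)^{1/4})$. There are $\asymp\log\log N$ intervals $(Y_i,Y_i^2]$ below $\exp(\sqrt{\log N})$. Suppose that each prime $p$ is selected independently with probability $1/p$. Then each interval contains at least $2/\eta$ selected primes with probability $\gg1$, and these events are independent.

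By the fundamental lemma for the Kubilius model [Ell, Chapter 3], this models the prime factors below $\exp(\sqrt{\log N})$ of a uniform integer in $[N]$, with total variation error $O(e^{-c\sqrt{\log N}})$. So all but $O(N(\log N)^{-c})$ integers in $[N]$ have a divisor $z\ge Y_0$ which is $z^\eta$-smooth. We may assume that $c\le1$.

Suppose that $\#\mathcal A\ge CN(\log N)^{-c}$, with $C$ large. Pigeonhole first on the dyadic size of $z$, and then on the cofactor. This gives $Y\ge Y_0$ and $m\in\mathbb N$ such that
$$\{z\le Y:\ z\text{ is }Y^\eta\text{-smooth},\ mz\in\mathcal A\}$$
has density $\gg(\log N)^{-2}\ge(\log Y)^{-8}$ in $[Y]$. For large $N$, Proposition 5.1 and (7.5) show that this set contains a solution with distinct coordinates. Multiplying by $m$ gives one in $\mathcal A$. ∎
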